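\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\RC}{\bC^{\bR}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{Higher Interpolation by a Single Equalizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bubenik, de Silva and Nanda used Kan extensions to show that a coherent family of persistence modules, parametrized by a metric space, extends over every larger metric space. We give a short proof of their theorem, in its full generality, from the definitions of product and equalizer. It rests on the fact that the spacetime of a metric space retracts monotonically onto each constant world line. The resulting formula needs only finite limits when the family is finite, and shows that q-tameness is preserved when the parameter space of the family is totally bounded.
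\end{abstract}

\maketitle

\section*{Introduction}

Data which depend on a parameter give rise, through {\bf persistent homology}, to a family of persistence modules. Often the family is known only on a subspace $A$ of the metric space $M$ of parameters. Supplying the missing modules in a way that respects the {\em interleaving distance} \cite{ccsgo} means completing a diagram of $1$-Lipschitz maps
\[
\xymatrix{
A \ar[r]^{g} \ar@{_{(}->}[d] & \RC \\
M \ar@{-->}[ur]_{\hat g} &
}
\]
where $\RC$ consists of the persistence modules with values in a category $\bC$. This can be impossible even for vector spaces. It becomes possible when $g$ is {\bf coherent}, which says roughly that interleavings between the modules $g(a)$ can be chosen to commute with one another.

\begin{theorem*}[Bubenik, de Silva and Nanda {\cite[Thm 3.6]{bdsn}}]
If $\bC$ is complete or cocomplete, then every coherent map $A \to \RC$ extends to a coherent $1$-Lipschitz map $M \to \RC$.
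\end{theorem*}

Our purpose is to give an elementary proof. Suppose for the moment that the modules $U_a = g(a)$ take values in vector spaces, and set
\[
\hat g(x)(t) = \left\{ (v_a) \in \prod_{a \in A} U_a\big(t + d(x,a)\big) \ \middle|\
\begin{array}{c}
\text{for all $a,b$, the images of $v_a$ and $v_b$}\\
\text{in $U_b\big(t + d(x,a) + d(a,b)\big)$ agree}
\end{array}
\right\}.
\]
By the triangle inequality, every term in this formula depends coherently on $x$. If $x$ lies in $A$, the equations say precisely that each $v_b$ is the image of $v_x$, so we recover $U_x(t)$. These two observations make up the proof, and they apply equally well in any complete category.

The argument in \cite{bdsn}, which is also the route taken in \cite{ac}, sets up two functors between metric spaces and categories, together with a unit for their composite. It then relies on two facts from \cite[Ch X]{maclane}: Kan extensions exist, and along a full inclusion they restrict to the given functor. Behind these facts lies a family of limits whose indexing categories vary with $(x,t)$ and are uncountable even when $A$ has two points. We replace all of this by one equalizer of two products, indexed by $A$ and $A \times A$. The simplification lies in the means of proof, and we claim no new extension: ours turns out afterwards to be the right Kan extension.

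The closest precedents concern two modules. Chazal, de Silva, Glisse and Oudot interpolate by images, kernels and cokernels of $2 \times 2$ matrices of maps between shifted modules \cite[Thm 3.5, Prop 3.6]{cdsgo}, and Bergomi and Vertechi use a coequalizer in any category with finite colimits \cite[Lemma 4]{bv}. Our proof carries their method over to arbitrary $A \subset M$. McCleary and Patel write out the right Kan extension for two modules, and note that its indexing posets have at most two minimal elements \cite[Prop 2.3]{mp}; these are the {\em arrivals} used below. See \cite[Prop 3.1]{an} for a multiparameter version of the matrix construction. Our formula is also a relative of the end formula \cite[Sec X.4]{maclane}, and its verification over $A$ is the classical argument for split forks \cite[Sec VI.6]{maclane}. None of these results is assumed.

Section \ref{sec:def} collects the definitions and Section \ref{sec:arr} describes the retractions of spacetime. We prove the theorem in Section \ref{sec:main}, where we also recover all three extensions of \cite{bdsn}, and we apply the formula in Section \ref{sec:cons}.

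\section{Coherent Families of Persistence Modules}\label{sec:def}

As in \cite{bdsn}, a {\em metric space} is a set $M$ with a symmetric function $d: M \times M \to [0,\infty]$ which vanishes on the diagonal and obeys the triangle inequality. We regard a preordered set as a category with one morphism $p \to q$ for each relation $p \leq q$. A functor $G$ on such a category sends every chain from $p$ to $q$ to the same composite $G(p \leq q)$, and we use this without comment.

\subsection{Interleavings}

Write $\bR$ for the ordered set of real numbers. A {\em persistence module} with values in $\bC$ is a functor $\bR \to \bC$ \cite{bs}; the classical case is that of vector spaces, $\bC = \Vect$. An {\em $e$-interleaving} of modules $U$ and $V$ consists of morphisms $\Phi_t: U(t) \to V(t+e)$ and $\Psi_t: V(t) \to U(t+e)$, natural in $t$, such that
\[
\Psi_{t+e}\Phi_t = U(t \leq t+2e) \quad\text{and}\quad \Phi_{t+e}\Psi_t = V(t \leq t+2e).
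\]
The {\em interleaving distance} between $U$ and $V$ is the infimum of the numbers $e \geq 0$ for which an $e$-interleaving exists.

\subsection{Coherence}

The {\em spacetime} $M\R$ of a metric space $M$ is the set $M \times \R$, preordered by
\[
(x,s) \leq (y,t) \iff s + d(x,y) \leq t.
\]
We call $(x,t)$ an {\em event over $x$}. The events over $x$ form a copy of $\bR$, the {\em world line} of $x$.

\begin{definition}[{\cite[Def 3.2]{bdsn}}]
A map $g: M \to \RC$ is {\bf coherent} if there is a functor $G: M\R \to \bC$ with $g(x) = G(x,-)$ for all $x \in M$. In this case we say that $G$ {\em realizes} $g$.\footnote{This relation is written $g = \theta(G)$ in \cite{bdsn}.}
\end{definition}

As observed in \cite{bdsn}, the Lipschitz condition is then automatic.

\begin{proposition}\label{prop:lip}
If $g$ is coherent and $e = d(x,y)$ is finite, then $g(x)$ and $g(y)$ are $e$-interleaved. In particular, $g$ is $1$-Lipschitz.
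\end{proposition}
\begin{proof}
Define $\Phi_t$ and $\Psi_t$ by applying $G$ to $(x,t) \leq (y,t+e)$ and $(y,t) \leq (x,t+e)$. Naturality and the two interleaving identities each compare chains with the same endpoints.
\end{proof}

\section{Retracting Spacetime onto a World Line}\label{sec:arr}

The relation $d(x,y) < \infty$ partitions $M$ into classes, and events over different classes are incomparable. Functors on $M\R$, and natural transformations between them, can therefore be constructed one class at a time. So we may and do {\em assume that all distances are finite}. The subspace $A$ is allowed to be empty.

A signal sent at unit speed from the event $q = (x,t)$ reaches a point $a$ at the event
\[
q^a = \big(a,\ t + d(x,a)\big),
\]
which we call the {\bf arrival} of $q$ at $a$.

\begin{lemma}\label{lem:arr}
We have $q \leq q^a$, with equality when $q$ lies over $a$. If $p \leq q$, then $p^a \leq q^a$.
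\end{lemma}
\begin{proof}
The first assertion holds by definition. If $(x,s) \leq (y,t)$, then
\[
s + d(x,a) \leq s + d(x,y) + d(y,a) \leq t + d(y,a). \qedhere
\]
\end{proof}

Write $q^{ab} = (q^a)^b$ for the arrival at $b$ of a signal relayed through $a$. The first assertion of the lemma, and the second applied to $q \leq q^a$, give
\begin{equation}\label{eq:relay}
q^a \leq q^{ab} \quad\text{and}\quad q^b \leq q^{ab}.
\end{equation}

\section{Equalizers and Higher Interpolation}\label{sec:main}

We now prove the theorem from the Introduction, with a supplement for finite $A$.

\begin{theorem}\label{thm:main}
Let $M$ be a metric space, $A$ a subspace, and $g: A \to \RC$ a coherent map. If $\bC$ is complete or cocomplete, then $g$ extends to a coherent $1$-Lipschitz map $M \to \RC$. When $A$ is finite, finite limits or finite colimits suffice.
\end{theorem}

\begin{proof}
Let $G: A\R \to \bC$ realize $g$. By Proposition \ref{prop:lip}, it is enough to extend $G$ to a functor on $M\R$. Suppose first that $\bC$ has limits. Since arrivals preserve order,
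\[
P(q) = \prod_{a \in A} G(q^a) \quad\text{and}\quad Q(q) = \prod_{a,b \in A} G(q^{ab})
\]
are functors of $q \in M\R$. Write $\pi_a$ for the projections from $P(q)$. By \eqref{eq:relay} there are natural transformations $\alpha, \beta: P \To Q$ with $(a,b)$-coordinates $G(q^a \leq q^{ab})\,\pi_a$ and $G(q^b \leq q^{ab})\,\pi_b$ respectively. Let $R: M\R \to \bC$ be their equalizer:
\begin{equation}\label{eq:fork}
\xymatrix{
R(q) \ar[r]^{\epsilon_q} & P(q) \ar@<.6ex>[r]^{\alpha_q} \ar@<-.6ex>[r]_{\beta_q} & Q(q).
}
\end{equation}
As usual, we may choose any equalizer at each $q$, and $R(p \leq q)$ is then the unique morphism satisfying
\begin{equation}\label{eq:nat}
\epsilon_q\, R(p \leq q) = P(p \leq q)\, \epsilon_p.
\end{equation}

When $q$ lies over a point $c \in A$, we claim that we may choose $R(q) = G(q)$, with $\epsilon_q$ having coordinates $G(q \leq q^a)$. Indeed, both $\alpha_q\epsilon_q$ and $\beta_q\epsilon_q$ have coordinates $G(q \leq q^{ab})$. Conversely, let $v: X \to P(q)$ satisfy $\alpha_q v = \beta_q v$. Since $q^c = q$ and $q^{cb} = q^b$, the $(c,b)$-coordinate of this equation reads
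\[
G(q \leq q^b)\,\pi_c v = \pi_b v.
\]
Thus $v = \epsilon_q(\pi_c v)$. This factorization is unique because $\pi_c\epsilon_q$ is the identity, and the claim follows.

With these choices, $G(p \leq q)$ solves \eqref{eq:nat} for all $p \leq q$ in $A\R$, since both sides then have coordinates $G(p \leq q^a)$. Hence $R$ extends $G$. The products used are finite if $A$ is.

If $\bC$ has colimits instead, note that $\tau(x,t) = (x,-t)$ is an order-reversing involution of $M\R$ which preserves $A\R$. Extend the functor $G\tau: A\R \to \bC^{\mathrm{op}}$ as above and precompose with $\tau$ to obtain an extension $L: M\R \to \bC$ of $G$.
\end{proof}

Three particular extensions are singled out in \cite[Prop 3.5]{bdsn}: the right Kan extension, the left Kan extension, and the image of the canonical map between them. The next result, which plays no part in the proof above, shows that we have recovered all three. For $q = (x,t)$ we write $q_a = (a,\ t - d(x,a))$, so that $L(q)$ is a quotient of $\coprod_a G(q_a)$.

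\begin{proposition}\label{prop:three}
Under the respective hypotheses on $\bC$, the functors $R$ and $L$ are the right and left Kan extensions of $G$. If $\bC$ is bicomplete and abelian, then the image of the canonical transformation $\lambda: L \To R$ also extends $G$, and its value at $q$ is the image of the matrix
\[
\big[G(q_a \leq q^b)\big]_{a,b}: \coprod_{a \in A} G(q_a) \longrightarrow \prod_{b \in A} G(q^b).
\]
\end{proposition}

\begin{proof}
The $a$-coordinate of \eqref{eq:nat} for the relation $q \leq q^a$ is
\begin{equation}\label{eq:leg}
R(q \leq q^a) = \pi_a\epsilon_q.
\end{equation}
For a functor $K: M\R \to \bC$, we must show that each $\phi: K|_{A\R} \To G$ extends uniquely to some $\hat\phi: K \To R$. By naturality and \eqref{eq:leg}, the coordinates of $\epsilon_q\hat\phi_q$ have to be $\phi_{q^a}K(q \leq q^a)$. These coordinates satisfy the equations \eqref{eq:fork}, both sides being $\phi_{q^{ab}}K(q \leq q^{ab})$, and they are natural in $q$. So they define a unique $\hat\phi$. For $q \in A\R$ they equal $G(q \leq q^a)\phi_q$, whence $\hat\phi_q = \phi_q$. The assertion about $L$ is dual.

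The transformation $\lambda$ is the one which extends the identity of $G$, so its image may be taken to equal $G$ on $A\R$. The image of $\lambda_q$ is unchanged if we precede it by the epimorphism $\coprod_a G(q_a) \to L(q)$ and follow it by the monomorphism $\epsilon_q$. By \eqref{eq:leg} and its dual, this composite has entries
\[
R(q \leq q^b)\,\lambda_q\,L(q_a \leq q) = \lambda_{q^b}\,L(q_a \leq q^b) = G(q_a \leq q^b). \qedhere
\]
\end{proof}

\section{Consequences}\label{sec:cons}

We close by evaluating \eqref{eq:fork} in two cases, and by using it to control the size of the interpolating modules.

\subsection{McShane's Formula and \v{C}ech Witnesses}

Let $\bC$ be the ordered set $\{0 < 1\}$. A $1$-Lipschitz function $f: A \to \R$ defines a functor $G$ with $G(a,t) = 1$ exactly when $t \geq f(a)$. Products in $\bC$ are infima and parallel morphisms are equal, so $R(x,t) = 1$ exactly when
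\[
t \geq \sup_{a \in A}\big(f(a) - d(x,a)\big).
\]
The right side is McShane's extension of $f$ \cite{mcshane}. The link between such formulas and Kan extensions is due to Lawvere \cite{lawvere}.

Next let $\bC = \Vect$, let $A$ consist of points $a_1,\ldots,a_n$ at mutual distance $2e$, and adjoin a point $x$ at distance $e$ from each. This is the discrete interpolation problem of \cite[Sec 4.1]{bdsn}. Put $U_i = G(a_i,-)$, and let $\Phi_{ij}: U_i(t+e) \to U_j(t+3e)$ be the map supplied by $G$. Then
\[
R(x,t) = \Big\{ (v_i) \in \bigoplus_{i=1}^n U_i(t+e) \ \Big|\ \Phi_{ij}v_i = U_j(t+e \leq t+3e)\,v_j \text{ for all } i \neq j \Big\}.
\]
By Proposition \ref{prop:lip}, the module $R(x,-)$ is $e$-interleaved with every $U_i$. It therefore witnesses $[U_1,\ldots,U_n]$ as a simplex of the \v{C}ech complex at scale $e$.

\subsection{Tameness of the Extension}

A module $U: \bR \to \Vect$ is {\bf q-tame} if $U(s \leq t)$ has finite rank whenever $s < t$; such modules have persistence diagrams \cite{cdsgo}.

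\begin{proposition}
If $A$ is totally bounded and $G(a,-)$ is q-tame for each $a \in A$, then $R(x,-)$ is q-tame for each $x \in M$.
\end{proposition}

\begin{proof}
Let $p = (x,s)$ and $q = (x,s+3\delta)$ with $\delta > 0$. Choose a finite set $B \subset A$ which comes within $\delta$ of every point of $A$, and put $r(b) = (b,\ s + d(x,b) + \delta)$ for $b \in B$. Let $N \subset R(p)$ consist of the tuples $v$ such that $v_b$ maps to zero in $G(r(b))$ for every $b \in B$. By q-tameness $N$ has finite codimension, so it suffices to show that $R(p \leq q)$ kills $N$.

Given $v \in N$ and $a \in A$, pick $b \in B$ with $d(a,b) \leq \delta$. Since
\[
s + d(x,b) + \delta + d(b,a) \leq s + 3\delta + d(x,a),
\]
both $r(b)$ and $p^{ba}$ precede $q^a$. The vectors $v_a$ and $v_b$ have the same image in $G(p^{ba})$ by \eqref{eq:fork}, and hence in $G(q^a)$. That image is zero, because $v_b$ already vanishes at $r(b)$. So every coordinate of $R(p \leq q)v$ is zero.
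\end{proof}

Without total boundedness there may be no q-tame $1$-Lipschitz extension at all.

\begin{example}
Let $A = \{a_1,a_2,\ldots\}$ have mutual distances $2$, and adjoin a point $x$ at distance $1$ from each $a_n$. Let $g(a_n) = U_n$ be the direct sum of $n$ copies of the interval module on $[0,3)$. Taking all maps between different world lines to be zero gives a functor realizing $g$, since a chain which leaves a world line and returns to it takes time at least $4$. The value $V$ at $x$ of any $1$-Lipschitz extension is $\frac54$-interleaved with every $U_n$. So the map $U_n(0 \leq \frac{11}{4})$, which has rank $n$, factors through $V(\frac54 \leq \frac32)$. As $n$ is arbitrary, $V$ is not q-tame.
\end{example}

\end{document}
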